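\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\prf}[1]{\par\medskip\noindent #1\ }
\newcommand{\QED}{\hfill QED\par\medskip}

\title{Counting $1$-vertex Maps Of Every Type\\ On All Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em $1$-vertex map\/} is a cell decomposition of a closed surface with a
single $0$-cell. Its {\em type\/} lists the numbers of sides of its faces.

We count these maps up to homeomorphism, for every type, every closed surface
(orientable or not) and every automorphism group. The key step is an explicit
formula for rooted maps which extends a formula of Walsh and Lehman to
non-orientable surfaces.

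Une {\em carte \`a un sommet\/} est une d\'ecomposition cellulaire d'une
surface ferm\'ee n'ayant qu'une $0$-cellule. Nous comptons ces cartes \`a
hom\'eomorphisme pr\`es, en fixant arbitrairement la surface, les degr\'es des
faces et le groupe d'automorphismes.
\end{abstract}

\section*{Introduction}

\head{Definition 0.1.}
Let $S$ be a closed connected surface, orientable or not. A {\em $1$-vertex
map\/} on $S$ is a bouquet $T\subset S$ of $n\geq1$ loops which cuts $S$ into
open discs, called faces. The numbers of sides of the faces form a partition of
$2n$, the {\em type\/} of the map.

We call $T\subset S$ and $T'\subset S'$ {\em equivalent\/} when some
homeomorphism from $S$ to $S'$, subject to no condition on orientations,
carries $T$ to $T'$.

\medskip
R.~Bacher and A.~Vdovina \cite{BV} counted the maps of type $(3,\dots,3)$ on
oriented surfaces, up to orientation-preserving homeomorphisms, and sorted them
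by their automorphism groups. We solve this problem for all types, on all
closed surfaces, and for all automorphism groups, including those which contain
reflections.

The following cases were known. Most of them are stated in the literature for
the dual maps, which have one face.

On oriented surfaces, rooted maps of every type were counted by Walsh and
Lehman \cite{WL} (see also \cite{GS}). Up to orientation-preserving
homeomorphisms, Krasko and Omelchenko \cite{KO1} treated the type
$(4,\dots,4)$, and Song \cite{S} recently treated all types. Both papers use
the orbifold method of Mednykh and Nedela \cite{MN}. Rotational symmetries are
also studied by Douvropoulos \cite{D}.

On non-orientable surfaces, Bernardi and Chapuy \cite{BC} found closed formulas
for rooted maps whose type has only parts $1$ and $3$. For general types the
rooted numbers are contained in expansions in zonal polynomials \cite{GJ} or in
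monomial symmetric functions \cite{MV,V}, from which they have to be extracted
by a change of basis.

Up to arbitrary homeomorphisms, Omelchenko and Labutin \cite{OL} obtained the
total number of maps of type $(3,\dots,3)$ on every closed surface. They build
on \cite{BC} and on the general orbifold scheme of \cite{KO3}.

To our knowledge, the new results here are the explicit rooted formula for all
types on non-orientable surfaces, the enumeration of all types up to arbitrary
homeomorphisms (on orientable as well as on non-orientable surfaces), and its
refinement by automorphism groups.

Our proofs are self-contained, but several ideas are borrowed. The polynomials
$P_k$ below are deformed power sums in the sense of Sergeev and Veselov
\cite{SV}. Their use is suggested by the replica and supersymmetry methods for
random matrices; see \cite{BH} for a replica treatment of the oriented case.
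Quotients are described by voltages \cite{GT}, which generalize the flows of
\cite{BV}. Boundary components of a quotient are shrunk to vertices as in
\cite{KO2}. The sums over voltages are of the kind evaluated by Frobenius and
Schur; see \cite{MY} for a treatment by ribbon graphs.

Section \ref{sec:1} translates the problem into one about gluings of a polygon
and states the results.

Section \ref{sec:2} collects lemmas on gluings and on their quotients.

Sections \ref{sec:3} and \ref{sec:4} prove the two theorems. A table closes the
paper.

\section{Main results}
\label{sec:1}

Let $\mathcal P$ be a regular $2n$-gon whose sides are oriented
counterclockwise (for $n=1$, a disc bounded by two half-circles). Let $G$ be
its symmetry group, which is dihedral of order $4n$.

\head{Definition 1.1.}
A {\em gluing\/} $w$ of $\mathcal P$ is a partition of the sides into $n$
pairs, each declared {\em straight\/} or {\em twisted}. The sides of a straight
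pair are identified with opposite orientations, as in the word
$a\dots a^{-1}\dots$, and those of a twisted pair with equal orientations, as
in $a\dots a\dots$. The gluing is {\em orientable\/} if all pairs are straight.

\medskip
The boundary of $\mathcal P$ becomes a graph with one face on a closed surface.
The degrees of its vertices form a partition $\nu=(\nu_1,\dots,\nu_v)$ of $2n$,
the {\em type\/} of $w$. The surface has Euler characteristic $v-n+1$, and it
is orientable exactly when $w$ is. Once the type is given, prescribing the
surface thus amounts to prescribing orientability. The oriented maximal Wicks
forms of \cite{BV} are the orientable gluings of type $(3,\dots,3)$, up to
rotation.

The dual of this graph is a $1$-vertex map of type $\nu$, with its vertex at
the centre of $\mathcal P$. Duality identifies equivalence classes of
$1$-vertex maps having $n$ edges with $G$-orbits of gluings. The {\em
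automorphism group\/} of the map is the stabilizer of $w$ in $G$. It is either
the group $C_d$ of $d$ rotations, or a group $D_d$ consisting of $d$ rotations
and $d$ reflections, where $d$ divides $2n$. We call the groups $C_d$ {\em
cyclic\/} and the groups $D_d$ {\em dihedral}, also for $d=1$.

Give the variables $u,s,q$ the degrees $1,1,2$, and consider the polynomials
\[
P_k=\big(u+\sqrt{s^2-q}\,\big)^k+\big(u-\sqrt{s^2-q}\,\big)^k-2(u-s)^k
\ \in\ {\bf Z}[u,s,q],\qquad P_\nu=P_{\nu_1}\cdots P_{\nu_v}.
\]
Thus $P_0=0$, $P_1=2s$ and $P_2=4us-2q$. We define two linear forms on
homogeneous polynomials of degree $2n\geq2$. For $a+b+2c=2n$ set
\[
\lambda(u^as^bq^c)=
\begin{cases}
\dfrac{a!}{2^{a-n+1}\,(a-n+1)!\,(b-a)} & \text{if } a\neq b,\ a\geq n-1,\\[3mm]
n!/4 & \text{if } a=b,\ c=0,\\[1mm]
-(-2)^{c-2}\,a!\,(c-2)! & \text{if } a=b,\ c\geq2,\\[1mm]
0 & \text{otherwise.}
\end{cases}
\]
Let $\lambda^+$ take the value $(n-1)!/2^{n+1}$ on $u^{n-1}s^{n+1}$ and the
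value $0$ on the other monomials. As usual, $z_\nu=\prod_k k^{m_k}m_k!$, where
$m_k$ is the number of parts of $\nu$ equal to $k$.

\head{Theorem 1.1.}
{\sl Let $\nu$ be a partition of $2n$ with $v$ parts.

(i) The number of gluings of type $\nu$ is
$\displaystyle\frac{4n}{2^v z_\nu}\,\lambda(P_\nu)$.

(ii) The number of orientable gluings of type $\nu$ is
$\displaystyle\frac{2n}{z_\nu}\,\lambda^+(P_\nu)$.}

\medskip
Assertion (ii) is the formula of Walsh and Lehman. The difference of (i) and
(ii) is its non-orientable counterpart. For instance
$P_4=8u^3s+8us^3-12u^2q-4s^2q+2q^2$ gives $\lambda(P_4)=-3+4+6+0-2=5$ and
$\lambda^+(P_4)=1$: the gluings of a square with one vertex are one torus and
four Klein bottles.

We store these numbers in linear forms $L_\kappa$ and $L^+_\kappa$ on
polynomials in variables $p_0,p_1,p_2,\dots$. For a partition $\nu$ of
$2n\geq2$ and $p_\nu=p_{\nu_1}\cdots p_{\nu_v}$ set
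\[
L_\kappa(p_\nu)=\kappa^n\lambda(P_\nu),\qquad
L^+_\kappa(p_\nu)=\kappa^n\lambda^+(P_\nu),\qquad
L_\kappa(p_0)=L^+_\kappa(p_0)=1 .
\]
Both forms vanish on all other monomials, including $1$. For a series
$V=\sum_{k\geq0}V_kz^k$ we write $\Tr V=\sum_{k\geq 0} V_kp_k$.

We now turn to symmetries. The {\em weight\/} of a gluing of type $\nu$ is the
monomial $t_{\nu_1}\cdots t_{\nu_v}$. The variable $t_k$ has degree $k$, and
$\{\cdot\}_{2n}$ denotes the part of degree $2n$ in these variables. We treat
two problems in parallel: in the {\em general case\/} all gluings are counted,
and in the {\em orientable case\/} only the orientable ones. Non-orientable
surfaces are obtained by subtraction. In either case, for a subgroup $H$ of
$G$, set
\[
F_H=\text{the sum of the weights of the gluings invariant under } H .
\]
We attach to $H$ a subgroup $K$ and two sets of involutions $I,J$:
\[
\begin{array}{l|lll}
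 & K & I & J\\ \hline
\text{general case} & H & \text{involutions of } H & \text{involutions of } K\\
\text{orientable case} & \text{rotations in } H & \text{reflections in } H
 & \text{involutions of } K
\end{array}
\]
Write $o(h)$ for the order of $h$, and $\ind(\cdot)$ for the indicator of a
condition. For $f\geq1$ let $M_f$ be the $I\times I$ matrix with entries
\[
M_f(\tau,\tau')=t_{fr}^{\,|H|/2r},\qquad r=o(\tau\tau').
\]
Let ${\bf e}_\tau$ $(\tau\in I)$ be the basis vectors, and for $h\in H$ define
the matrix $\Pi_h$ by $\Pi_h{\bf e}_\tau={\bf e}_{h\tau h^{-1}}$. It commutes
with every $M_f$. Set
\[
E=\sum_{k\geq0}M_{2k+2}\,z^k,\qquad O=\sum_{k\geq0}M_{2k+1}\,z^k,
\]
\[
V(h)=\sum_{k\geq1}t_{k\,o(h)}^{\,|H|/o(h)}\,\frac{z^k}{k}+\ind(h\in J)\,z
-\tr\big(\Pi_h\log(1-E)\big).
\]
The last term is $0$ if $I$ is empty.

We choose a fundamental arc $\mathcal A$ for $H$ on the boundary of
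$\mathcal P$, oriented counterclockwise. If $H=C_d$, the arc consists of $2n/d$
sides, and $\gamma\in H$ denotes the rotation sending its initial end to its
terminal end.

If $H$ is dihedral, the initial and the terminal end of $\mathcal A$ are fixed
by reflections $\alpha$ and $\beta$ of $H$. Each end is a corner of
$\mathcal P$ or the midpoint of a side. If both kinds occur, we take an arc
starting at a corner. Let ${\bf a}={\bf e}_\alpha$ if the initial end is a
corner. If it is a midpoint, let ${\bf a}$ be the sum of the ${\bf e}_\tau$
over all $\tau\in I\setminus\{\alpha\}$ commuting with $\alpha$. Define
${\bf b}$ in the same way from the terminal end and $\beta$. Set
\[
B(h)=
\begin{cases}
{\bf a}^T\big(zE+O(1-E)^{-1}O\big)\Pi_h{\bf b} & \text{(two corners),}\\
{\bf a}^T\,O(1-E)^{-1}\Pi_h{\bf b} & \text{(a corner and a midpoint),}\\
{\bf a}^T\,E(1-E)^{-1}\Pi_h{\bf b}+\ind(\alpha=h\beta h^{-1})\,z
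 & \text{(two midpoints).}
\end{cases}
\]
Finally, for a function $\phi$ on $K$ and an irreducible character $\chi$ of
$K$, put
\[
\phi_\chi=\frac1{|K|}\sum_{h\in K}\overline{\chi(h)}\,\phi(h).
\]
This defines the series $V_\chi$ and $B_\chi$.

\head{Theorem 1.2.}
{\sl The following holds both in the general and in the orientable case, with
$\chi$ running over the irreducible characters of $K$.

(i) If $H=C_d$, then
\[
F_H=\frac{2n}{d}\Big\{\sum_\chi\chi(\gamma)\,U_\chi\Big\}_{2n},
\]
where $U_\chi=2L_d\big(\exp(\frac12\Tr V_\chi)\big)$ if we are in the general
case and $\chi$ is real, and $U_\chi=L^+_d\big(\exp(\Tr V_\chi)\big)$
otherwise.

(ii) If $H$ is dihedral, then
\[
F_H=\Big\{\sum_\chi\chi(1)\,L_{|K|/\chi(1)}
\Big(\Tr B_\chi\cdot\exp\big(\tfrac12\Tr V_\chi\big)\Big)\Big\}_{2n}.
\]}

The linear forms are applied term by term, and the resulting sums are finite.
Indeed, the only term of $V_\chi$ free of the $t_k$ is a multiple of $z$. So in
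degree $2n$ the forms are applied to a polynomial times the exponential of a
multiple of $p_1$. By Theorem 1.1 high powers of $p_1$ contribute nothing,
because a connected graph with more than one edge has no two adjacent leaves.

For $d\mid 2n$ write $F_d=F_{C_d}$, and let $S_d$ be the mean of $F_H$ over the
$2n/d$ dihedral subgroups $H\subset G$ of order $2d$. If $2n/d$ is odd, these
subgroups are conjugate, and $S_d$ is the value for a corner and a midpoint. If
$2n/d$ is even, they form two conjugacy classes of equal size, and $S_d$ is
half the sum of the values for two corners and for two midpoints. Let $\mu$ and
$\varphi$ be the functions of M\"obius and Euler.

\head{Corollary 1.1.}
{\sl The number of inequivalent $1$-vertex maps of type $\nu$ (on all surfaces
in the general case, on orientable surfaces in the orientable case) is the
coefficient of $t_{\nu_1}\cdots t_{\nu_v}$ in
\[
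\frac1{4n}\sum_{d\mid 2n}\varphi(d)F_d+\frac12S_1 .
\]
Those whose automorphism group is exactly $D_d$, respectively $C_d$, are
counted by
\[
N(D_d)=\sum_{j\mid 2n/d}\mu(j)S_{dj},\qquad
N(C_d)=\frac d{4n}\sum_{j\mid 2n/d}\mu(j)F_{dj}-\frac12N(D_d).
\]}

\head{Remark.}
No matrices are needed for the total number. For $H=C_d$ and
$\chi(\gamma)=\exp(2\pi ij/d)$ with $0\leq j<d$, the general case reads
\[
V_\chi=\sum_{r\mid d}\frac{c_r(j)}d\sum_{k\geq1}t_{kr}^{d/r}\frac{z^k}k
+\ind(2\mid d)\Big(\frac{(-1)^j}d\,z
-\ind(j=0)\log\Big(1-\sum_{k\geq1}t_{2k}^{d/2}z^{k-1}\Big)\Big),
\]
where $c_r(j)$ is the sum of the $j$-th powers of the primitive $r$-th roots of
unity. In the orientable case the logarithm is omitted. For $H=D_1$ the series
$E=\sum t_{2k+2}z^k$ and $O=\sum t_{2k+1}z^k$ are scalars, and
\[
S_1=\frac12\Big\{L_\kappa\Big(\Tr\Big(z+zE+\frac{O^2}{1-E}\Big)\cdot
\exp\big(\tfrac12\Tr (W-\log(1-E))\big)\Big)\Big\}_{2n}.
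\]
Here $\kappa=2$, $W=z/2+\sum_k(t_k^2+t_{2k})z^k/2k$ in the general case, and
$\kappa=1$, $W=\sum_kt_k^2z^k/k$ in the orientable case.

\medskip
{\it Examples.} For orientable triangulations, $F_d/2n$ gives the mass $m_d^g$
of \cite{BV}. In genus $2$ the coefficients of $t_3^6$ in
$F_1,F_2,F_3,S_1$ are $105,45,6,7$, and the other $F_d$ contribute $0$. We
recover the $9$ oriented classes of \cite{BV} and the $8$ unoriented classes of
\cite{OL}.

The type $(4,4)$ lives on the surface with three cross-caps. Here
$\lambda(P_4^2)=496$. The coefficients of $t_4^2$ in $F_1,F_2,F_4,F_8$ are
$62,14,2,0$, and those in $S_1,S_2,S_4,S_8$ are $10,4,1,0$. There are thus ten
maps: six with group $D_1$, three with group $D_2$ and one with group $D_4$.

\section{Gluings and their quotients}
\label{sec:2}

Given integers $k_1,\dots,k_v\geq0$, take $v$ oriented discs and mark $k_i$
disjoint segments on the boundary of the $i$-th one, numbered in cyclic order.
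Join all segments in pairs by bands, each band being twisted or not. Let
$Z(p_{k_1}\cdots p_{k_v})$ be the number of ways to do this so that the
resulting surface has exactly one boundary circle. Define $Z^+$ in the same way
with untwisted bands only, and extend both linearly. A surface counted here is
connected. Hence $Z$ and $Z^+$ take the value $1$ on $p_0$ and vanish on all
other monomials divisible by $p_0$.

A {\em flag\/} is one half of a side of $\mathcal P$. The group $G$ acts freely
on the $4n$ flags, and a vertex of degree $k$ of a gluing is incident to $2k$
flags.

\head{Lemma 2.1.}
{\sl There are $4n\,Z(p_\nu)/(2^vz_\nu)$ gluings of type $\nu$, and
$2n\,Z^+(p_\nu)/z_\nu$ of them are orientable.}

\prf{Proof.}
Capping the boundary circle turns a configuration counted by $Z(p_\nu)$ into a
one-face map with numbered vertices, the $i$-th of degree $\nu_i$, and with a
marked flag at each vertex. A map of type $\nu$ has
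$\prod m_k!\prod(2\nu_i)=2^vz_\nu$ such markings, and its automorphisms permute
them freely. A class of maps with $a$ automorphisms therefore accounts for
$2^vz_\nu/a$ configurations, and it accounts for $4n/a$ gluings. Likewise, a
class of oriented maps with $a$ orientation-preserving automorphisms accounts
for $z_\nu/a$ untwisted configurations and for $2n/a$ gluings.\QED

The next lemma is the classical equation of Tutte type. For $k\geq-1$ let
$\delta_k$ be the derivation sending $p_j$ to $j\,p_{j+k}$ for $j\geq1$.

\head{Lemma 2.2.}
{\sl For $k\geq-1$ and every monomial $R$ in $p_1,p_2,\dots$ we have
\begin{align}
Z(p_{k+2}R)&=Z\Big(2\delta_kR+\Big(\sum_{i=0}^kp_ip_{k-i}+(k+1)p_k\Big)R\Big),
\label{tutte}\\
Z^+(p_{k+2}R)&=Z^+\Big(\delta_kR+\sum_{i=0}^kp_ip_{k-i}\,R\Big).
\label{tutteplus}
\end{align}
(For $k=-1$ only the terms with $\delta_kR$ are present.)}

\prf{Proof.}
Consider the band attached to the first segment of the disc corresponding to
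$p_{k+2}$. Its union with the one or two discs which it touches is one of the
following:
\begin{itemize}
\item a disc carrying $j+k$ remaining segments, in $2j$ ways ($j$ of them
untwisted) for each other disc with $j$ segments;
\item an annulus carrying $i$ and $k-i$ remaining segments on its two boundary
circles, in one (untwisted) way for each $i$;
\item a M\"obius band carrying $k$ remaining segments, in $k+1$ (twisted) ways.
\end{itemize}
Replace this union by one disc for each of its boundary circles. This does not
change the boundary of the whole surface, and the other bands remain
arbitrary.\QED

We now describe symmetric gluings. Let $\sigma_0$ exchange the two flags of
each side of $\mathcal P$, and let $\sigma_1$ exchange the two flags at each
corner. Both commute with $G$. Colour the initial halves of the sides black and
the terminal halves white. Rotations preserve the colours and reflections
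exchange them.

A gluing is the same thing as an involution $\sigma$ of the flags which
commutes with $\sigma_0$ and satisfies $\sigma y\neq y,\sigma_0y$ for all $y$.
It is orientable when $\sigma$ changes the colour of every flag. Its vertices
are the orbits of the group generated by $\sigma$ and $\sigma_1$.

Fix $H$ and let $Y$ be the set of flags in the arc $\mathcal A$. Each flag of
$\mathcal P$ is uniquely of the form $hy$ with $h\in H$, $y\in Y$. An
$H$-invariant gluing is therefore described by writing
\[
\sigma y=g(y)\,\bar y\qquad(y,\bar y\in Y,\ g(y)\in H).
\]

\head{Definition 2.1.}
The map $y\mapsto\bar y$ is the {\em scheme\/} of the invariant gluing, and
$g(y)$ is the {\em label\/} of $y$. A flag of $Y$ adjacent to an end of
$\mathcal A$ which is a midpoint is called a {\em half-side\/} of $\mathcal A$.
The other flags of $Y$ make up the {\em full sides\/} of $\mathcal A$.

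\head{Proposition 2.1.}
{\sl The $H$-invariant gluings correspond bijectively to the partitions of the
full sides and half-sides of $\mathcal A$ into labelled blocks of the following
kinds. The two flags of a full side always have the same label.

(a) A straight or twisted pair of distinct full sides, with labels $g,g^{-1}$
for an arbitrary $g\in H$.

(b) A {\em fold}: a full side with $\bar y=\sigma_0y$, labelled by an
involution.

(c) A {\em mirror}: a full side with $\bar y=y$, labelled by an involution.

(d) A {\em half-mirror}: a half-side with $\bar y=y$, labelled by an involution
which commutes with, and differs from, the reflection $\alpha$ or $\beta$ at
that end.

(e) The two half-sides exchanged with each other, the label $g$ of the first
satisfying $\alpha=g\beta g^{-1}$ and the label of the second being $g^{-1}$.

The gluing is orientable if and only if the labels are rotations for straight
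pairs, for folds and in (e), and are reflections for twisted pairs, mirrors and
half-mirrors.}

\prf{Proof.}
An equivariant map $\sigma$ is an involution if and only if the scheme is an
involution and $g(\bar y)=g(y)^{-1}$. If it commutes with $\sigma_0$, it
permutes the sides of $\mathcal P$ and preserves their stabilizers in $H$. So
the scheme cannot match a half-side with a flag of a full side.

On full sides, commutation with $\sigma_0$ means that the scheme commutes with
$\sigma_0$ and that labels are constant on sides. The condition
$\sigma y\neq y,\sigma_0y$ excludes the label $1$ for a side matched with
itself. This gives (a), (b) and (c).

For the first half-side we have $\sigma_0y=\alpha y$, and for the last one
$\sigma_0y'=\beta y'$. If $\sigma y=\tau y$, the conditions read
$\alpha\tau=\tau\alpha$ and $\tau\neq1,\alpha$, and similarly for $y'$. If
$\sigma y=gy'$, they read $\alpha g=g\beta$. This gives (d) and (e). The last
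assertion follows by comparing the colours of $y$ and $g(y)\bar y$.\QED

The {\em flag graph\/} has vertex set $Y$. It has an edge from $y$ to $\bar y$
with label $g(y)$, and an edge from $y$ to $y'$ with label $g'$ whenever
$\sigma_1y=g'y'$. Reversing an edge inverts its label, and $g'=1$ except at the
ends of $\mathcal A$. The components are cycles, and paths with a loop at each
end. Such a loop comes from a mirror, from a half-mirror, or (for $H$ dihedral)
from an end of $\mathcal A$ which is a corner. In the last case its label is
$\alpha$ or $\beta$.

\head{Lemma 2.3.}
{\sl The weight of an invariant gluing is the product of the following factors
over the components of its flag graph. A cycle with $2k$ flags and product of
labels $h$ contributes $t_{k\,o(h)}^{|H|/o(h)}$. A path with $f$ flags, with
loops labelled $\tau$ and $\tau'$, and with product of labels $g$ from the
first end to the second, contributes
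$M_f(\tau,g\tau'g^{-1})=(M_f\Pi_g)(\tau,\tau')$.}

\prf{Proof.}
The degree of the vertex containing a flag is the length of the orbit of this
flag under $\sigma\sigma_1$. On a cycle with $2k$ flags, $\sigma\sigma_1$
induces a permutation with orbits of length $k$, and
$(\sigma\sigma_1)^ky=h'y$ with $h'$ conjugate to $h^{\pm1}$. On a path with $f$
flags it induces a single orbit, which runs along the path and back, and
$(\sigma\sigma_1)^fy=h'y$ with $h'$ conjugate to
$(\tau g\tau'g^{-1})^{\pm1}$. The vertices above the component thus have degree
$k\,o(h)$, respectively $f\,o(\tau g\tau'g^{-1})$. Their number follows, since
they are incident to $2k|H|$, respectively $f|H|$, flags in total.\QED

Let $Q$ be a gluing of a $2e$-gon, $e\geq1$, with a marked corner $*$, and let
$x_*$ be the vertex containing $*$. A {\em labelling\/} of $Q$ assigns an
element $g(\ell)\in H$ to each side $\ell$, with $g(\ell')=g(\ell)^{-1}$ for
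each pair $\{\ell,\ell'\}$. In the orientable case we require that straight
pairs carry rotations and twisted pairs carry reflections.

A small circle around a vertex $x$ alternately passes through a corner of the
polygon and jumps from a side $\ell$ to its partner $\ell'$. We say that it
passes a corner {\em positively\/} if it goes from the end of a side to the
beginning of the next one. The direction in which corners are passed changes
exactly at the jumps through twisted pairs.

\head{Definition 2.2.}
For each vertex $x$ choose a starting corner, taking $*$ for $x_*$, and orient
the circle so that this corner is passed positively. The {\em holonomy\/} $h_x$
is the product of the labels $g(\ell)$ over the successive jumps
$\ell\to\ell'$. If $H$ is cyclic, we multiply $h_{x_*}$ by $\gamma$.

\head{Lemma 2.4.}
{\sl All holonomies lie in $K$. Let $\phi^x$ be a function on $K$ for each
vertex $x$, invariant under conjugation if $x\neq x_*$. Let $\Sigma$ be the sum
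of $\prod_x\phi^x(h_x)$ over all labellings of $Q$.

(i) Let $H=C_d$, and in the orientable case suppose that $Q$ is orientable.
Then
\[
\Sigma=d^{\,e}\sum_\chi\chi(\gamma)\prod_x\phi^x_\chi ,
\]
where $\chi$ runs over all characters if $Q$ is orientable, and over the real
characters otherwise.

(ii) If $H$ is dihedral, then
\[
\Sigma=\sum_\chi\chi(1)\Big(\frac{|K|}{\chi(1)}\Big)^e\prod_x\phi^x_\chi .
\]}

\prf{Proof of (i).}
Expand $\phi^x=\sum_\chi\phi^x_\chi\,\chi$ and fix a character $\chi_x$ for
each $x$. Give a corner of $x$ the character $\chi_x$ if it is passed
positively, and $\overline{\chi_x}$ otherwise. Let $\psi$ and $\psi'$ be the
characters at the initial and at the terminal corner of a side $\ell$. The two
jumps through the pair of $\ell$ contribute
$\psi(g(\ell))\overline{\psi'(g(\ell))}$ to $\prod\chi_x(h_x)$, whatever their
directions. The sum over $g(\ell)$ is $d$ if $\psi=\psi'$ and $0$ otherwise.

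Hence a term survives exactly when all corners have the same character $\chi$,
and its value is then $d^{\,e}\chi(\gamma)$. This means that $\chi_x=\chi$ for
all $x$, and that $\chi=\overline\chi$ if some corner is passed negatively.
Such a corner exists exactly when $Q$ has a twisted pair.

\prf{Proof of (ii).}
First case: the general case, $K=H$. Conjugating all labels by one element
conjugates all holonomies by it. We may therefore average $\phi^{x_*}$ over
conjugation, which changes neither $\Sigma$ nor the $\phi^{x_*}_\chi$. Expand
all $\phi^x$ in characters. Each irreducible character of a dihedral group
belongs to a representation by real orthogonal matrices, and we fix one such
representation for each character.

Write $\chi_x(h_x)$ as a sum of products of matrix entries, with one summation
index for each corner of $x$. Consider a pair $\{\ell,\ell'\}$. Let $i,j$ be
the indices at the ends of $\ell$, and $i',j'$ those at the ends of $\ell'$
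glued to them. By orthogonality of the matrices, the two jumps contribute
$\rho(g(\ell))_{ii'}\,\rho'(g(\ell))_{jj'}$ whatever their directions, where
$\rho,\rho'$ are the representations at the two ends. By Schur's relations the
sum over $g(\ell)$ is $|H|/\dim\rho$ if $\rho=\rho'$, $i=j$ and $i'=j'$, and is
$0$ otherwise. Thus all vertices carry the same character $\chi$, and all
corners of the polygon carry the same index, which has $\chi(1)$ possible
values.

Second case: the orientable case, $K=C_d$. Write $g(\ell)=k(\ell)$ on straight
pairs and $g(\ell)=k(\ell)\alpha$ on twisted pairs, with $k(\ell)\in K$. Then
$k(\ell')=k(\ell)^{-1}$ on straight pairs and $k(\ell')=k(\ell)$ on twisted
pairs. Each circle has an even number of twisted jumps, and
$\alpha k=k^{-1}\alpha$ for $k\in K$. So $h_x$ lies in $K$, and is the product
of the $k(\ell)^{\pm1}$ over the jumps $\ell\to\ell'$. The exponent is $+1$
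exactly when the preceding corner is passed positively, that is, when the jump
leaves from the initial end of $\ell$.

Choose a side $\ell$ in each pair. Whatever the directions of its jumps, the
pair contributes $k(\ell)$ to the vertex at the initial end of $\ell$, and
$k(\ell)^{-1}$ to the vertex at its terminal end. Since the graph is connected,
the sum of $\prod\chi_x(h_x)$ is $d^{\,e}$ if all $\chi_x$ are equal, and $0$
otherwise.\QED

\section{Proof of Theorem 1.1}
\label{sec:3}

By Lemma 2.1 we have to show that $Z(p_\nu)=\lambda(P_\nu)$ and
$Z^+(p_\nu)=\lambda^+(P_\nu)$. For $n=1$ this is immediate:
\[
Z(p_2)=1=\lambda(4us-2q),\qquad Z(p_1^2)=2=\lambda(4s^2),
\]
\[
Z^+(p_2)=0=\lambda^+(4us-2q),\qquad Z^+(p_1^2)=1=\lambda^+(4s^2).
\]
Give $p_j$ the degree $j$. If $p_{k+2}R$ has degree $2n\geq4$, the right-hand
sides of (\ref{tutte}) and (\ref{tutteplus}) have degree $2n-2>0$, so we may
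put $p_0=0$ in them. These equations determine $Z$ and $Z^+$ by induction on
$n$. Since $P_0=0$, it is enough to prove that $\lambda$ and $\lambda^+$
satisfy the same equations for $n\geq2$, with $P_j$ in place of $p_j$.

We do this by integration by parts. The form $\lambda$ imitates an integral
against $q^{-2}\exp(q/2-us)$ over the region $q\leq s^2$. This picture only
motivates the next lemma, which is purely algebraic.

Write $[\,\cdot\,]$ for the extraction of a coefficient. For $c\geq0$ consider
the Laurent series
\[
\Phi_c(s)=\eta_c+\sum_{j\geq0,\ j\neq1-c}\frac{s^{2(j+c-1)}}{2^j\,j!\,(j+c-1)},
\]
where $\eta_0=-\frac12$, $\eta_1=0$ and $\eta_c=2(-2)^{c-2}(c-2)!$ for
$c\geq2$. Comparison of coefficients gives
\begin{align}
(c-2)\Phi_{c-1}+\tfrac12\Phi_c&=s^{2c-4}\exp(s^2/2)\qquad(c\geq1),
\label{phi1}\\
s\,\Phi_c'&=2s^{2c-2}\exp(s^2/2)-\ind(c=0)-2\cdot\ind(c=1).
\label{phi2}
\end{align}
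Define linear forms on ${\bf Q}[u,s,q]$ by
\[
\Lambda(u^as^bq^c)=a!\,[s^{a-b}]\,\Phi_c,\qquad
\Omega(u^as^bq^c)=a!\,[s^{a-b}]\,s^{2c-4}\exp(s^2/2).
\]
If $a+b+2c=2n$, the equation $2(j+c-1)=a-b$ means $j=a-n+1$. Hence
$\Lambda=-2\lambda$ in every degree $2n\geq2$. The value of $\Omega$ depends
only on $a$ and $b+2c$, so $\Omega$ vanishes on all multiples of
$\Delta=s^2-q$.

\head{Lemma 3.1.}
{\sl Let $T\in{\bf Q}[u,s,q]$ be homogeneous of degree at least $2$. Then

(i) $\Lambda(\partial_uT-sT)=0$;

(ii) $\Lambda(\partial_qT+T/2-2T/q)=\Omega(T)$ if $q$ divides $T$;

(iii) $\Lambda(\partial_sT-uT)=-\Omega(2sT)$ if $T$ is a polynomial in
$P_1,P_2,\dots$.}

\prf{Proof.}
Suppose first that $T=u^as^bq^c$. In (i) the two terms cancel if $a\geq1$. If
$a=0$ we get $-[s^{-b-1}]\Phi_c$, which vanishes because $T\neq s$. Assertion
(ii) is (\ref{phi1}). For (iii), equation (\ref{phi2}) gives
\begin{align*}
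\Lambda(\partial_sT-uT)&=-a!\,(a-b+1)\,[s^{a-b+1}]\,\Phi_c\\
&=-\Omega(2sT)+a!\,\ind(b=a+1)\big(\ind(c=0)+2\cdot\ind(c=1)\big).
\end{align*}
For an arbitrary $T$ we have therefore
\begin{equation}
\Lambda(\partial_sT-uT)+\Omega(2sT)
=\sum_{a\geq0}a!\,\big([u^as^{a+1}q^0]\,T+2\,[u^as^{a+1}q]\,T\big).
\label{error}
\end{equation}
At $q=0$ we have
$\partial_uP_k=k\big((u+s)^{k-1}-(u-s)^{k-1}\big)=-2s\,\partial_qP_k$. By the
Leibniz rule, every polynomial $T$ in the $P_k$ satisfies
$\partial_uT+2s\,\partial_qT=0$ at $q=0$. Put
$\theta_a=a!\,[u^as^{a+1}q^0]\,T$. The coefficient of $u^as^{a+2}$ in the last
relation gives $2\,a!\,[u^as^{a+1}q]\,T=-\theta_{a+1}$. So the sum in
(\ref{error}) telescopes to $\theta_0$, which is $0$ since $T$ has no term of
degree $1$.\QED

\prf{Proof of Theorem 1.1 (i).}
Identify ${\bf Q}[u,s,q]$ with the ring of polynomials in $x_1,x_2,x_3$ which
are symmetric in $x_1,x_2$, by
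\[
u=\frac{x_1+x_2}2,\qquad s=u-x_3,\qquad q=(x_1-x_3)(x_2-x_3).
\]
Then $\Delta=(x_1-x_2)^2/4$ and $P_j=x_1^j+x_2^j-2x_3^j$. Fix $k\geq-1$ and put
\[
\delta=\sum_{i=1}^3x_i^{k+1}\frac{\partial}{\partial x_i},\qquad
\omega_{ij}=\frac{x_i^{k+1}-x_j^{k+1}}{x_i-x_j}.
\]
The derivation $\delta$ preserves our ring, and
\[
\delta P_j=jP_{j+k},\qquad \delta s=\tfrac12P_{k+1},\qquad
\delta q=(\omega_{13}+\omega_{23})\,q,\qquad \delta\Delta=2\omega_{12}\,\Delta .
\]
Let $R$ be a monomial in $P_1,P_2,\dots$ such that $P_{k+2}R$ has degree
$2n\geq4$. Parts (i), (ii) and (iii) of Lemma 3.1 apply to $R\,\delta u$,
$R\,\delta q$ and $R\,\delta s$ respectively. Adding the three equations gives
\begin{equation}
\Lambda\Big(\delta R+\Big(\operatorname{div}-2\,\frac{\delta q}q
-\delta\big(us-\tfrac q2\big)\Big)R\Big)
=\Omega\big(R\,(\delta q-2s\,\delta s)\big)=-\Omega(R\,\delta\Delta)=0,
\label{parts}
\end{equation}
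where $\operatorname{div}=\partial_u(\delta u)+\partial_s(\delta s)
+\partial_q(\delta q)$. The Jacobian of $(u,s,q)$ with respect to
$(x_1,x_2,x_3)$ is a constant multiple of $x_1-x_2$. Hence
\[
\operatorname{div}=(k+1)(x_1^k+x_2^k+x_3^k)+\omega_{12}.
\]
On the other hand
\[
\sum_{i=0}^kP_iP_{k-i}=(k+1)(x_1^k+x_2^k+4x_3^k)
+2\omega_{12}-4\omega_{13}-4\omega_{23},
\]
and therefore
\[
2\Big(\operatorname{div}-2\,\frac{\delta q}q\Big)
=\sum_{i=0}^kP_iP_{k-i}+(k+1)P_k .
\]
Moreover $us-q/2=P_2/4$, so that $2\delta(us-q/2)=P_{k+2}$. Thus (\ref{parts}),
multiplied by $2$, is equation (\ref{tutte}) for $\Lambda$, and hence for
$\lambda$.

\prf{Proof of (ii).}
The form $\lambda^+$ vanishes on multiples of $q$, so we put $q=0$. Then
$P_j=x_1^j-x_3^j$ with $x_1=u+s$ and $x_3=u-s$, and
$\lambda^+(u^as^b)=\ind(b=a+2)\,a!/2^{a+2}$. For $T$ homogeneous of odd degree
at least $3$, one checks on monomials that
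\[
\lambda^+(\partial_uT-2sT)=0,\qquad\text{and}\qquad
\lambda^+(\partial_sT-2T/s-2uT)=0\quad\text{if } s\mid T .
\]
Let $\delta=x_1^{k+1}\partial/\partial x_1+x_3^{k+1}\partial/\partial x_3$, so
that $\delta s=\omega_{13}s$ and $\delta(2us)=P_{k+2}$. Apply the two equations
to $R\,\delta u$ and $R\,\delta s$ and add them. We get
\[
\lambda^+\Big(\delta R+\big((k+1)(x_1^k+x_3^k)-2\omega_{13}-P_{k+2}\big)R\Big)=0 .
\]
This is (\ref{tutteplus}), since
$\sum_{i=0}^kP_iP_{k-i}=(k+1)(x_1^k+x_3^k)-2\omega_{13}$.\QED

\section{Proof of Theorem 1.2}
\label{sec:4}

We first rewrite Theorem 1.1. For a series $V=\sum V_kz^k$, expanding the
exponential gives
\begin{equation}
2L_\kappa\big(\exp(\tfrac12\Tr V)\big)
=V_0+\sum_{e\geq1}\frac{\kappa^e}{2e}\sum_Q\ \prod_x\deg(x)\,V_{\deg(x)} .
\label{unmarked}
\end{equation}
Here $Q$ runs over the gluings of a $2e$-gon and $x$ over the vertices of $Q$.
The same sum over orientable $Q$ equals $L^+_\kappa(\exp(\Tr V))$.
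Differentiate (\ref{unmarked}) in the direction of a series $B=\sum B_kz^k$.
Since a vertex $x$ contains $\deg(x)$ of the $2e$ corners, we get
\begin{equation}
L_\kappa\big(\Tr B\cdot\exp(\tfrac12\Tr V)\big)
=B_0+\sum_{e\geq1}\kappa^e\sum_QB_{\deg(x_*)}\prod_{x\neq x_*}\deg(x)\,V_{\deg(x)},
\label{marked}
\end{equation}
where $*$ is a fixed corner of the $2e$-gon.

\prf{Reduction of a scheme.}
Close up $\mathcal A$ by identifying its two ends to a point $*$. Shrink every
mirror and half-mirror to a point. Declare the midpoint of every fold to be a
new corner, so that the two halves of the fold become a straight pair of sides.
In case (e) of Proposition 2.1 do the same with $*$ and the two half-sides. The
result is a gluing $Q$ of a $2e$-gon, $e\geq0$, in which $*$ is a corner and
every new corner is a leaf. For $e=0$ we regard $Q$ as one vertex of degree
$0$.

The scheme is recovered from $Q$ and the following {\em decoration}. It tells
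which leaves come from folds, whether $*$ is a leaf coming from (e), and how
many mirrors lie in each of the other corners. In the corner $*$ it also gives
the position of the point $*$ among these mirrors.

Conversely, every decorated gluing comes from a scheme on an arc with the same
kinds of ends as $\mathcal A$ and of some positive length, with two exceptions.
The first is the empty arc, which we exclude below. The second is a side
joining two new corners. Both are then leaves, so $e=1$, and the corresponding
terms below have degree $0$ in the $t_k$. For all other decorated gluings the
factors of Lemma 2.3 have total degree $|H|/2$ times the number of flags of the
arc. Taking the part of degree $2n$ therefore selects exactly the schemes on
$\mathcal A$.

The labels of the blocks of kinds (a), (b) and (e) form a labelling of $Q$. The
conditions in (b) and (e) are imposed by giving a leaf $x$ coming from a fold
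the factor $\ind(h_x\in J)$, and a leaf coming from (e) the factor
$\ind(\alpha=h_{x_*}\beta h_{x_*}^{-1})$. The labels of mirrors run freely over
$I$.

\prf{Ordinary vertices.}
Let $x$ be a vertex of $Q$ of degree $k\geq1$ which is not a new corner. If $H$
is dihedral, suppose also $x\neq x_*$. If the corners of $x$ contain no mirror,
the circle around $x$ is a cycle of the flag graph with $2k$ flags. By Lemma
2.3 it contributes $t_{k\,o(h_x)}^{|H|/o(h_x)}$.

Suppose that the corners of $x$ contain $j\geq1$ mirrors. They cut the circle
into $j$ paths of the flag graph. If the $i$-th path contains $k_i$ jumps, it
has $2k_i+2$ flags, and $k_1+\dots+k_j=k$. The products $g_i$ of the labels
along the paths multiply to a conjugate of $h_x$. Consecutive paths end at the
two flags of one mirror, which have the same label. Summing over the labels of
the mirrors, we get from Lemma 2.3 the factor
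\[
\tr\big(M_{2k_1+2}\Pi_{g_1}\cdots M_{2k_j+2}\Pi_{g_j}\big)
=\tr\big(M_{2k_1+2}\cdots M_{2k_j+2}\Pi_{h_x}\big).
\]
A placement of $j$ mirrors, one of which is distinguished as the first, is
determined by the sequence $(k_1,\dots,k_j)$ and by the corner containing the
first mirror. The sum over all placements is therefore
$\frac kj\,[z^k]\tr(E^j\Pi_{h_x})$. Sum over $j$, and add the possibility of a
fold if $k=1$. The total factor of $x$, summed over its decorations, is
\begin{equation}
k\,[z^k]\,V(h_x).
\label{vertex}
\end{equation}
As a function of $h_x$ it is invariant under conjugation.

\prf{Proof of (ii).}
It remains to sum over the decorations of the vertex $x_*$, of degree $k\geq0$.
Case (e) contributes the term $\ind(\alpha=h\beta h^{-1})z$ of $B(h)$.

In all other cases the circle around $x_*$ starts at the initial end of
$\mathcal A$, meets $j\geq0$ mirrors, and stops at the terminal end. It is cut
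into $j+1$ paths of the flag graph, whose products of labels multiply to
$h_{x_*}$. A path with $k_i$ jumps has $f_i$ flags, where $f_i$ is $2k_i$ plus
the number of its ends lying on a mirror or a half-mirror. The first loop is
labelled by $\alpha$ if $\mathcal A$ starts at a corner, and otherwise by any
label allowed for the half-mirror. The same holds for the last loop and
$\beta$. Summing over the labels of mirrors and half-mirrors gives
\[
{\bf a}^TM_{f_0}M_{f_1}\cdots M_{f_j}\Pi_{h_{x_*}}{\bf b}.
\]
Mark jumps by $z$. Paths with two, one or no end on a mirror or half-mirror
have the generating series $E$, $O$ and $\sum_{k\geq1}M_{2k}z^k=zE$. In the
last series the term $k=0$ is omitted, as it corresponds to the empty arc.
Summing over $j$ shows that the total factor of $x_*$ is $[z^k]B(h_{x_*})$.

Now sum over the labellings of $Q$ by Lemma 2.4 (ii). Its formula also holds
for $e=0$, where $h_{x_*}=1$, because $\phi(1)=\sum_\chi\chi(1)\phi_\chi$ for
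every function $\phi$ on $K$. Summing over $Q$ by (\ref{marked}), with
$\kappa=|K|/\chi(1)$, we obtain (ii).

\prf{Proof of (i).}
Put $m=2n/d$. The schemes now live on an $m$-gon, and $x_*$ is an ordinary
vertex. The label $\gamma$ which the flag graph carries at $*$ is the extra
factor in Definition 2.2. Here $|I|\leq1$ and all $\Pi_h$ are the identity. So
for a fixed scheme, after summation over the labels of mirrors, the factor of a
vertex is $t_{k\,o(h)}^{d/o(h)}$, or $\ind(h\in J)$, or independent of its
holonomy $h$.

Suppose first $e\geq1$. By Lemma 2.4 (i), the total weight of the gluings with
a given scheme does not depend on the position of $*$. It is thus unchanged
when the scheme is rotated, and we drop $*$ from the decoration. Rotation
classes of schemes correspond to rotation classes of decorated gluings, with
rotational symmetry groups of the same order $a$. Such a class consists of
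$m/a$ schemes, respectively of $2e/a$ decorated gluings. We may therefore sum
over decorated gluings, each taken with the coefficient $m/2e$.

By Lemma 2.4 (i) and (\ref{vertex}), a character $\chi$ then contributes the
part of degree $2n$ of
\[
m\,\chi(\gamma)\sum_{e\geq1}\frac{d^{\,e}}{2e}\sum_Q\ \prod_x
\deg(x)\,[z^{\deg(x)}]\,V_\chi .
\]
Here $Q$ runs over all gluings if we are in the general case and $\chi$ is
real. Otherwise it runs over orientable gluings. (In the orientable case
twisted pairs cannot occur, as $H$ contains no reflection.) By
(\ref{unmarked}) this is $m\,\chi(\gamma)\,(U_\chi-[z^0]V_\chi)$.

If $e=0$, all $m$ sides are mirrors. This scheme has weight $t_2^n$ if
$I\neq\emptyset$, and does not occur otherwise. On the other hand,
$[z^0]V_\chi$ equals $-\log(1-t_2^{d/2})$ if $I\neq\emptyset$ and $\chi$ is
trivial, and vanishes otherwise. The part of degree $2n$ of this logarithmic
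series is $t_2^n/m$. So the constant terms account exactly for the case $e=0$,
and Theorem 1.2 follows.\QED

\prf{Proof of Corollary 1.1.}
The first formula is Burnside's lemma for $G$, which has $\varphi(d)$ rotations
of order $d$ and $2n$ reflections.

An orbit with group $D_{d'}$ consists of $2n/d'$ gluings. If $d\mid d'$, each
of them is fixed by $d'/d$ of the $2n/d$ dihedral subgroups of order $2d$, so
the weight of the orbit occurs exactly once in $S_d$. No other orbit
contributes. Hence $S_d=\sum_jN(D_{dj})$, and M\"obius inversion gives
$N(D_d)$.

Likewise $\sum_j\mu(j)F_{dj}$ counts the gluings whose group of rotational
symmetries is exactly $C_d$. This sum therefore equals
$\frac{4n}dN(C_d)+\frac{2n}dN(D_d)$.\QED

\head{Table.}
One-vertex triangulations and quadrangulations of the non-orientable surface
with $g$ cross-caps, sorted by automorphism group. The totals for
triangulations agree with \cite{OL}.
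\[
\begin{array}{lc|r|rrrrrrrr|r}
\text{faces} & g & \text{gluings} & C_1 & C_2 & D_1 & D_2 & D_3 & D_4 & D_6
 & D_8 & \text{total}\\ \hline
\text{triangles} & 2 & 6 & 0 & 0 & 0 & 2 & 0 & 0 & 0 & 0 & 2\\
 & 3 & 128 & 1 & 0 & 8 & 0 & 2 & 0 & 0 & 0 & 11\\
 & 4 & 3780 & 73 & 13 & 46 & 8 & 2 & 0 & 2 & 0 & 144\\ \hline
\text{quadrangles} & 2 & 4 & 0 & 0 & 0 & 2 & 0 & 0 & 0 & 0 & 2\\
 & 3 & 62 & 0 & 0 & 6 & 3 & 0 & 1 & 0 & 0 & 10\\
 & 4 & 1236 & 27 & 7 & 32 & 17 & 2 & 2 & 2 & 0 & 89\\
 & 5 & 36342 & 960 & 18 & 310 & 44 & 0 & 5 & 0 & 1 & 1338
\end{array}
\]

\begin{thebibliography}{KO3}

\bibitem[BC]{BC} O.~Bernardi, G.~Chapuy, {\em Counting unicellular maps on
non-orientable surfaces}, Adv. in Appl. Math. 47 (2011), 259--275.

\bibitem[BH]{BH} E.~Br\'ezin, S.~Hikami, {\em Intersection theory from duality
and replica}, Comm. Math. Phys. 283 (2008), 507--521.

\bibitem[BV]{BV} R.~Bacher, A.~Vdovina, {\em Counting 1-vertex triangulations
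of oriented surfaces}, Discrete Math. 246 (2002), 13--27; arXiv:math/0110025.

\bibitem[D]{D} T.~Douvropoulos, {\em Counting unicellular maps under cyclic
symmetries}, S\'em. Lothar. Combin. 91B (2024), Article 102.

\bibitem[GJ]{GJ} I.~P.~Goulden, D.~M.~Jackson, {\em Maps in locally orientable
surfaces, the double coset algebra, and zonal polynomials}, Canad. J. Math. 48
(1996), 569--584.

\bibitem[GS]{GS} A.~Goupil, G.~Schaeffer, {\em Factoring $n$-cycles and
counting maps of given genus}, European J. Combin. 19 (1998), 819--834.

\bibitem[GT]{GT} J.~L.~Gross, T.~W.~Tucker, {\em Topological Graph Theory},
Wiley, 1987.

\bibitem[KO1]{KO1} E.~Krasko, A.~Omelchenko, {\em Enumeration of 4-regular
one-face maps}, European J. Combin. 62 (2017), 167--177.

\bibitem[KO2]{KO2} E.~Krasko, A.~Omelchenko, {\em Enumeration of $r$-regular
maps on the torus. Part II: Unsensed maps}, Discrete Math. 342 (2019),
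600--614.

\bibitem[KO3]{KO3} E.~Krasko, A.~Omelchenko, {\em Enumeration of unsensed
orientable and non-orientable maps}, European J. Combin. 86 (2020), 103093.

\bibitem[MN]{MN} A.~Mednykh, R.~Nedela, {\em Enumeration of unrooted maps of a
given genus}, J. Combin. Theory Ser. B 96 (2006).

\bibitem[MV]{MV} A.~H.~Morales, E.~A.~Vassilieva, {\em Bijective evaluation of
the connection coefficients of the double coset algebra}, arXiv:1011.5001.

\bibitem[MY]{MY} M.~Mulase, J.~T.~Yu, {\em Non-commutative matrix integrals and
representation varieties of surface groups in a finite group}, Ann. Inst.
Fourier 55 (2005).

\bibitem[OL]{OL} A.~Omelchenko, I.~Labutin, {\em Unsensed enumeration of cubic
unicellular maps on orientable and non-orientable surfaces}, arXiv:1901.06591.

\bibitem[S]{S} Y.~Song, {\em Hurwitz numbers of a fixed partition
$(m,1^{n-m})$ via enumeration of unrooted hypermaps}, arXiv:2605.24952.

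\bibitem[SV]{SV} A.~N.~Sergeev, A.~P.~Veselov, {\em Generalised discriminants,
deformed Calogero--Moser--Sutherland operators and super-Jack polynomials},
Adv. Math. 192 (2005), 341--375.

\bibitem[V]{V} E.~A.~Vassilieva, {\em Explicit monomial expansions of the
generating series for connection coefficients}, arXiv:1111.6215.

\bibitem[WL]{WL} T.~R.~S.~Walsh, A.~B.~Lehman, {\em Counting rooted maps by
genus I}, J. Combin. Theory Ser. B 13 (1972), 192--218.

\end{thebibliography}
\end{document}
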